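\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Independence Polynomials and Differential Transcendence]
{Independence Polynomials of Lattices and Differential Transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the vertices of the square, triangular or king lattice the weights $x$ and $\lambda x$ on alternate rows, with $\lambda\neq0$ fixed. We prove that the pressure of the resulting hard-core gas satisfies no algebraic differential equation in $x$ unless $\lambda$ is an algebraic unit. In particular, Baxter's value $\lambda=1$ is the only positive rational ratio at which the hard-hexagon model is solvable in this sense.
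\end{abstract}

\maketitle

\section{}
Let $\Gamma$ be a finite simple graph with a variable $x_v$ at each vertex. Its {\it independence polynomial} is
$$
I_\Gamma=\sum_S\prod_{v\in S}x_v,
$$
the sum being over the sets $S$ of pairwise non-adjacent vertices. Radchenko and Rodriguez Villegas~\cite{RV} determined when the Taylor coefficients of $1/I_\Gamma$ have a closed form: the series is Horn hypergeometric exactly when $\Gamma$ is chordal. Since $I_\Gamma$ is the partition function of the hard-core gas, there is an older question about closed forms, in which $\Gamma$ grows to fill a lattice. That question is the subject of this paper.

We consider three graphs with vertex set $\Z^2$. In each of them $(n,r)$ is joined to $(n+1,r)$, so that the {\it rows} $\Z\times\{r\}$ are paths. In addition, for $r$ odd, $(n,r)$ is joined to $(n+\delta,r\pm1)$ for all $\delta\in B$, where
$$
\begin{array}{ll}
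B=\{0\}&\text{gives the square lattice (hard squares),}\\
B=\{0,1\}&\text{gives the triangular lattice (hard hexagons),}\\
B=\{-1,0,1\}&\text{gives the king lattice (non-attacking kings).}
\end{array}
$$
Put $x_v=x$ on even rows and $x_v=y$ on odd rows. The {\it pressure} is the power series
$$
P(x,y):=\lim_\Gamma\frac{\log I_\Gamma(x,y)}{\#\Gamma}\in\Q[[x,y]],
$$
where $\Gamma$ runs over the subgraphs induced by rectangles whose sides tend to infinity. The limit exists coefficientwise, and also uniformly on a neighborhood of the origin, by the convergence of the Mayer expansion (see~\cite{SS}). Each lattice has an automorphism exchanging even and odd rows, so $P(x,y)=P(y,x)$.

For example, when $y=0$ we are left with disjoint paths. Their independence polynomials satisfy the Fibonacci recursion $I_n=I_{n-1}+xI_{n-2}$, and hence
$$
P(x,0)=\frac12\log\frac{1+\sqrt{1+4x}}2 .
$$
A much deeper example is the triangular lattice with $y=x$. This model was solved by Baxter~\cite{Bax}, and Joyce~\cite{Joy} deduced from the solution that $x\frac d{dx}P(x,x)$ is an algebraic function. Nothing similar has been found for the other two lattices; see~\cite{AJJMM} for the numerical evidence on hard squares.

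A power series $f(x)$ is called {\it differentially algebraic} if
$$
\Phi(x,f,f',\ldots,f^{(n)})=0
$$
for some nonzero complex polynomial $\Phi$. This is a very wide notion of closed form. It includes the algebraic functions, the solutions of linear equations with polynomial coefficients (the {\it D-finite} functions, among them the hypergeometric ones), and the elliptic and modular functions. It is preserved by field operations, composition, inversion, differentiation and integration.

Our main result is the following.

\begin{theorem}\label{main}
Let $P$ be the pressure of the square, triangular or king lattice, and let $\lambda$ be a nonzero complex number that is not an algebraic unit. Then $P(x,\lambda x)$ is not differentially algebraic.
\end{theorem}

The only nonzero rational numbers left out are $\pm1$. Together with the result of Baxter and Joyce, which we quote for the implication 1) $\Rightarrow$ 2), this gives a complete answer for hard hexagons with a positive rational ratio.

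\begin{corollary}\label{hexagons}
For the triangular lattice and a positive rational number $\lambda$, the following conditions on the density $\rho_\lambda(x):=x\frac d{dx}P(x,\lambda x)$ are equivalent.

1) $\lambda=1$.

2) $\rho_\lambda$ is algebraic.

3) $\rho_\lambda$ is D-finite.

4) $\rho_\lambda$ is differentially algebraic.
\end{corollary}

\begin{remark}
We do not settle the case $\lambda=1$ for the square and king lattices. By Baxter's solution, no argument that treats the three lattices alike can do so.
\end{remark}

The proof expands the pressure in powers of $y$. In a suitable coordinate the coefficients are rational functions with poles at roots of unity (\S\ref{transfer}). In \S\ref{first-pole} we show that a root of unity of order $j$ is not a pole before the term $y^{2j-2}$. We compute the residue of that term in \S\ref{residue}, and show in \S\ref{modp} that it is a $p$-adic unit infinitely often. In \S\ref{criterion} we choose a $p$-adic absolute value with $|\lambda|<1$ and deduce the theorem. The last section~\S\ref{misc} collects some complements.

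Guttmann and Enting~\cite{GE} proposed a growing set of cyclotomic poles as a test of unsolvability. The test was made rigorous in~\cite{BR}, and it was carried out for self-avoiding polygons in~\cite{Rec} and for the anisotropic three-dimensional Ising model in~\cite{Tu}; see also~\cite{LLQS}. By itself it is a statement about a function of two variables and its generic specializations. It says nothing about a given $\lambda$, because the expansion is not known to converge near the poles. The point of \S\ref{criterion} is that there is enough convergence $p$-adically. A different arithmetic method, based on Galois conjugation and the growth of droplets at low temperature, was used by Luo and Tian~\cite{LT} for the Ising model in a field. We know of no earlier proof that any of our three series $P(x,y)$ fails to be D-finite, even in two variables.

\section{}\label{transfer}
We use the coordinate $t=-x+O(x^2)$ defined by
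$$
x=-\frac t{(1+t)^2},
$$
and we put $R:=\Z[t,1/(t(1-t^2))]$. We also allow $B=\{-1,0\}$, so that our list of lattices is closed under the reflection $n\mapsto-n$.

Consider the strip $0\le r\le 2N-2$. Number its even rows $1,\ldots,N$, and give the weight $y_i$ to the odd row between the even rows $i$ and $i+1$. A {\it column} is a subset of the $2N-1$ vertices with a given first coordinate. Let $V$ be the free $R$-module on the set of columns, and let $D$ be the diagonal matrix of their weights. Put $\chi(s',s)=1$ if $s$, followed on its right by $s'$, is an independent set, and $\chi(s',s)=0$ otherwise. The normalized transfer matrices of the strip and of its reflection are
$$
M:=(1+t)^ND\chi,\qquad M':=(1+t)^ND\chi^T .
$$
They are adjoint for the pairing $\langle u',u\rangle:=u'^T\chi u$, that is, $\langle M'u',u\rangle=\langle u',Mu\rangle$. We write $M=\sum_mM_my^m$ with $m=(m_1,\ldots,m_{N-1})$, and similarly for other series in the $y_i$.

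For $N=1$, with the empty column listed first, $M$ is the matrix
$$
T:=(1+t)\begin{pmatrix}1&1\\x&0\end{pmatrix}.
$$
Its eigenvectors $e_0:=(1+t,-t)^T$ and $e_1:=(1+t,-1)^T$ have eigenvalues $1$ and $t$. They form a basis of $R^2$, and
$$
\langle e_0,e_0\rangle=-\langle e_1,e_1\rangle=1-t^2,\qquad\langle e_0,e_1\rangle=0.
$$
In general, $M_0$ and $M_0'$ map $V$ to the span $(R^2)^{\otimes N}$ of the columns that are empty in all odd rows, and both act there as $T^{\otimes N}$. For $A\subseteq\{1,\ldots,N\}$ let $e_A$ be the tensor product with $e_1$ in the places of $A$ and $e_0$ elsewhere, and put
$$
[e_A]u:=\langle e_A,u\rangle/\langle e_A,e_A\rangle .
$$
Then
\begin{equation}\label{splitting}
V=\ker M_0\oplus\bigoplus_ARe_A,\qquad M_0e_A=M_0'e_A=t^{\#A}e_A,
\end{equation}
and $[e_A]u$ is the coefficient of $e_A$ in this decomposition.

We need the eigenvector of $M$ that deforms $e_\emptyset$. For later use we include a damping parameter $z$. Let $\theta$ be the substitution $y_i\mapsto zy_i$ for all $i$.

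\begin{proposition}\label{eigen}
There are unique power series $\Lambda$ and $v$ in the $y_i$, with coefficients in $\Q(z,t)$ and $V\otimes\Q(z,t)$, such that
$$
\theta(Mv)=\Lambda v,\qquad v_0=e_\emptyset,\qquad[e_\emptyset]v=1.
$$
They have the following properties.
\begin{enumerate}
\item[(i)] Their coefficients are defined over $R[z]$ once the elements $1-z^it^k$ with $i\ge1$ and $1\le k\le N$ are inverted.
\item[(ii)] If $y_i=0$, then $\Lambda$ and $v$ are the product and the tensor product of the corresponding series for the strips with $i$ and $N-i$ even rows.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Lambda_0=1$, and for $m\ne0$ the equation reads
\begin{equation}\label{recursion}
(1-z^{|m|}M_0)v_m+\Lambda_me_\emptyset
=z^{|m|}\sum_{0<l\le m}M_lv_{m-l}-\sum_{0<l<m}\Lambda_lv_{m-l},
\end{equation}
where $|m|:=\sum m_i$ and multi-indices are ordered componentwise. By~\eqref{splitting}, the coefficient of $e_\emptyset$ determines $\Lambda_m$, and the other components determine $v_m$. This proves existence, uniqueness and~(i).

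If $y_i=0$, the span of the columns that are empty in the $i$-th odd row is stable under $M$. On this span both $M$ and the pairing are the tensor products of those of the two smaller strips. So (ii) follows from uniqueness.
\end{proof}

Let $\Lambda^{(N)}(t,y)$ be the value of $\Lambda$ at $z=1$ and $y_1=\cdots=y_{N-1}=y$.

\begin{corollary}\label{K}
We have $(1+t)\,e^{2P(x,y)}=\sum_{k\ge0}K_k(t)y^k$, where for $N\ge\max(k,1)$ the function $K_k$ is the coefficient of $y^k$ in $\Lambda^{(N+1)}/\Lambda^{(N)}$. Each $K_k$ is a rational function in $\Z[[t]]$ whose finite poles are roots of unity.
\end{corollary}

\begin{proof}
At $t=y=0$ the matrix $M$ has the simple eigenvalue $1$, and its other eigenvalues vanish. Hence $\Lambda^{(N)}$ is analytic near the origin, and there it is the dominant eigenvalue of $M$. For small positive $x$ and $y$, the Perron--Frobenius theorem shows that $\log I_\Gamma$ per column of the strip tends to $\log\Lambda^{(N)}-N\log(1+t)$.

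By Proposition~\ref{eigen}(ii), a monomial $y^m$ occurs in $\log\Lambda$ only if the support of $m$ is an interval. Its coefficient depends neither on $N$ nor on the position of that interval. So the coefficient of $y^k$ in $\log\Lambda^{(N)}$ is an affine function of $N$ for $N\ge k$. Dividing by $2N-1$ and letting $N\to\infty$ gives the first claim. The second follows from Proposition~\ref{eigen}(i), because $K_k$ is regular at $t=0$.
\end{proof}

For instance, with $b:=\#B$ one finds $K_0=1$ and $K_1=(1+t)^{2b-2}/(1-t)^2$.

\section{}\label{first-pole}
In this section and the next, $\zeta$ is a root of unity of exact order $j\ge3$. We begin with a consequence of Proposition~\ref{eigen}.
\begin{equation}\label{regular}
\parbox{0.8\textwidth}{If $m$ does not have $j-1$ consecutive nonzero entries, then $v_m$ and $\Lambda_m$ are regular at $(z,t)=(1,\zeta)$.}
\end{equation}
Indeed, we may set $y_i=0$ whenever $m_i=0$. The strip then breaks into pieces with fewer than $j$ even rows, and for these the denominators in part~(i) do not vanish at $(1,\zeta)$.

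The first case not covered is $N=j$ and $m=\one:=(1,\ldots,1)$. Write $e_*:=e_{\{1,\ldots,j\}}$. By~\eqref{regular} the right side of~\eqref{recursion} is regular at $(1,\zeta)$. Hence so are $\Lambda_\one$, all the components of $v_\one$ other than that of $e_*$, and
\begin{equation}\label{a-defn}
a(z,t):=(1-z^{j-1}t^j)\,[e_*]v_\one .
\end{equation}
Let $a'(z,t)$ be the same function for the reflected lattice.

\begin{proposition}\label{pole}
The function $K_k$ is regular at $\zeta$ for $k<2j-2$, and so is
$$
K_{2j-2}(t)-(-1)^j\frac{a(1,\zeta)\,a'(1,\zeta)}{1-t^j}.
$$
\end{proposition}

\begin{proof}
We use the classical fact that a Rayleigh quotient is accurate to twice the order of its trial vectors. Take $N\ge j$, $z=1$ and all $y_i=y$. Write $v=\sum_k v_ky^k$, and let $v'$ be the analogous eigenvector of $M'$. It has the same eigenvalue $\Lambda$, since $M$ and $M'$ are adjoint and $\langle v',v\rangle\ne0$.

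By~\eqref{regular}, $v_k$ is regular at $\zeta$ for $k\le j-2$. By~\eqref{regular}, \eqref{a-defn} and Proposition~\ref{eigen}(ii),
\begin{equation}\label{v-pole}
v_{j-1}=\frac{a(1,t)}{1-t^j}\sum_Ae_A+u,
\end{equation}
where $A$ runs over the $N-j+1$ intervals with $j$ elements and $u$ is regular at $\zeta$. The same holds for $v'$, with $a'$ and $u'$.

Let $\tilde v$ and $\tilde v'$ be the truncations of $v$ and $v'$ to degree at most $j-2$. Since $v$ and $v'$ are eigenvectors,
$$
\langle\tilde v',(M-\Lambda)\tilde v\rangle
=\langle v'-\tilde v',(M-\Lambda)(v-\tilde v)\rangle .
$$
Therefore
$$
\Lambda=\frac{\langle\tilde v',M\tilde v\rangle}{\langle\tilde v',\tilde v\rangle}
+\frac{\langle v'_{j-1},(1-M_0)v_{j-1}\rangle}{\langle e_\emptyset,e_\emptyset\rangle}\,y^{2j-2}
+O(y^{2j-1}).
$$
All coefficients of the first term are regular at $\zeta$. In the second term we substitute~\eqref{v-pole} and use
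$$
(1-M_0)e_A=(1-t^j)e_A,\qquad
\langle e_A,(1-M_0)u\rangle=(1-t^j)\langle e_A,u\rangle .
$$
The $e_A$ are orthogonal and $\langle e_A,e_A\rangle=(-1)^j\langle e_\emptyset,e_\emptyset\rangle$. So up to a regular function the coefficient of $y^{2j-2}$ in $\Lambda^{(N)}$ is
$$
(N-j+1)(-1)^j\,\frac{a(1,t)\,a'(1,t)}{1-t^j},
$$
and the earlier coefficients are regular. Now apply Corollary~\ref{K}.
\end{proof}

\section{}\label{residue}
The numbers $a(1,\zeta)$ and $a'(1,\zeta)$ turn out to be products. Put $\gamma(d):=(1-t^{d+1})/(1-t)$ and
$$
g(d):=\begin{cases}(1+t)^d,&0\le d<b,\\(1+t)^{b-1}\gamma(d-b+1),&d\ge b.\end{cases}
$$
The series $G(X):=\sum_{d\ge1}g(d)X^d$ is a rational function with denominator $(1-X)(1-tX)$. Define
$$
h(X,t):=1+G(X)+G\bigl(1/(tX)\bigr).
$$
Summing the series gives
\begin{equation}\label{h}
h(X,t)=
\begin{cases}
\dfrac{(1+t)X}{(1-X)(1-tX)},&b=1,\\[12pt]
\dfrac{(1+X)(1+tX)}{(1-X)(1-tX)},&b=2,\\[12pt]
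\dfrac{X\,Q(X,t)}{(1-X)(1-tX)},&b=3,
\end{cases}
\end{equation}
where
$$
Q(X,t):=t(1+t)W^2+tW-(1+t),\qquad W:=X+\frac1{tX}.
$$
By an {\it elementary factor} we mean a product of integer powers of $-1$, $t$, $1+t$ and $1-t$.

\begin{proposition}\label{product}
Up to the value at $\zeta$ of an elementary factor, each of $a(1,\zeta)$ and $a'(1,\zeta)$ equals
$$
\prod_{k=1}^{j-2}h(\zeta^k,\zeta).
$$
\end{proposition}

\begin{proof}
The product depends only on $b$, so it is enough to treat $a$. Take $N=j$. Let $H$ be the irreducible curve $z^{j-1}t^j=1$, which passes through $(1,\zeta)$, and let $\mathcal O\subset\Q(z,t)$ be the ring of functions with no pole along $H$. It contains every function regular at $(1,\zeta)$. It also contains $1/(1-z^kt^e)$ unless $(k,e)$ is a multiple of $(j-1,j)$.

We first remove the normalization of $v$. Define a scalar series $c$ by $c_0=1$ and $c=\Lambda\,\theta(c)$. Computing its coefficients only requires division by the elements $1-z^k$, so $c_l\in\mathcal O$ for $l\le\one$. Hence $w:=cv$ satisfies
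\begin{equation}\label{w-v}
w=\theta(Mw),\qquad[e_*]w_\one\equiv[e_*]v_\one\pmod{\mathcal O}.
\end{equation}
For $0<|z|<1$ and $0<|t|<1$, iterating the first equation gives, coefficientwise,
$$
w=\lim_{L\to\infty}\theta(M)\,\theta^2(M)\cdots\theta^L(M)\,e_\emptyset .
$$

Thus $\langle e_*,w_\one\rangle$ is a sum over configurations on a half-strip. Number the columns $1,2,\ldots$ from right to left, and give the number $0$ to the column carrying $e_*$. The $i$-th odd row has exactly one occupied vertex, in some column $n_i\ge1$, and it has weight $z^{n_i}$. This vertex forces $b$ consecutive vertices in each of the even rows $i$ and $i+1$ to be empty.

Once the $n_i$ are fixed, the even rows can be summed separately. We have
$$
T^d\binom10=\frac{e_0-t^{d+1}e_1}{1-t^2},
$$
and the first entry of this vector is $\gamma(d)$. So an even row forced to be empty in the columns $0\le q_1<\cdots<q_r$ contributes
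$$
(1+t)\,t^{q_1}\gamma(q_2-q_1)\cdots\gamma(q_r-q_{r-1}).
$$
Up to fixed elementary factors, the two outer rows therefore contribute $t^{n_1}$ and $t^{n_{j-1}}$, and row $i+1$ contributes $t^{\min(n_i,n_{i+1})}g(|n_i-n_{i+1}|)$. We conclude that
\begin{equation}\label{w-sum}
[e_*]w_\one=\varepsilon\sum_{n\ge1}t^nS_{j-1}(n)
\end{equation}
with $\varepsilon$ elementary, where
$$
S_1(n):=(zt)^n,\qquad
S_{i+1}(n):=z^n\sum_{n'\ge1}S_i(n')\,t^{\min(n,n')}g(|n-n'|).
$$

For $d\ge b$ we can write $g(d)=\alpha+\beta t^d$ with $\alpha,\beta\in R$. Splitting the sum at $n'=n$ gives, for $n\ge b$,
\begin{equation}\label{step}
\sum_{n'\ge1}X^{n'}t^{\min(n,n')}g(|n-n'|)
=h(X,t)(tX)^n+\frac{\alpha tX}{1-tX}+\frac{\beta X}{1-X}\,t^n .
\end{equation}
If $X^{n'}$ is replaced by a finitely supported sequence, then for large $n$ the sum is a linear combination of $1$ and $t^n$. It follows by induction that for $1\le i\le j-1$ all values of $S_i$ lie in $\mathcal O$, and that for large $n$
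$$
S_i(n)=(zt)^{in}\prod_{k=1}^{i-1}h\bigl((zt)^k,t\bigr)
+\sum_{k=1}^{i-1}\sum_{e=0}^{k}c_{i,k,e}\,(z^kt^e)^n,
\qquad c_{i,k,e}\in\mathcal O .
$$
Indeed, \eqref{step} is only applied to monomials $X=z^kt^e$ with $1\le k\le j-2$, and for these $1-X$ and $1-tX$ are invertible in $\mathcal O$.

Substitute this in~\eqref{w-sum}. Only the first term of $S_{j-1}$ can produce a pole along $H$. By~\eqref{a-defn} and~\eqref{w-v} we obtain
$$
a(z,t)=\varepsilon\prod_{k=1}^{j-2}h\bigl((zt)^k,t\bigr)\qquad\text{on }H.
$$
Both sides are regular at $(1,\zeta)$, so they agree there.
\end{proof}

\section{}\label{modp}
Fix a prime $p$ and an embedding of $\overline\Q$ in $\C_p$. From now on $|\cdot|$ is the absolute value of $\C_p$. For $|\zeta|=1$ let $D_\zeta$ be the residue disc $|t-\zeta|<1$.

\begin{proposition}\label{unit}
Let $\ell\ne p$ be an odd prime, and let $\zeta$ have order $j=\ell^r$ with $r$ sufficiently large. Then $K_k$ has no pole in $D_\zeta$ for $k<2j-2$. The only pole of $K_{2j-2}$ in $D_\zeta$ is a simple pole at $\zeta$, and its residue has absolute value~$1$.
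\end{proposition}

\begin{proof}
The other roots of unity in $D_\zeta$ have order $jp^i>j$. By Proposition~\ref{pole} they are not poles of $K_k$ for $k\le2j-2$. The numbers $j$, $\zeta$ and $1\pm\zeta^k$ with $0<k<j$ are $p$-adic units. So for $b=1,2$ the claim follows from Propositions~\ref{pole} and~\ref{product} and formula~\eqref{h}.

For $b=3$ we must also show that no point $(\zeta^k,\zeta)$ reduces modulo $p$ to a point of the curve $C:Q(X,t)=0$ in the torus over $\overline\F_p$.

We first check that no monomial $X^\mu t^\nu$ with $(\mu,\nu)\ne(0,0)$ is constant on a component of $C$. The function $t$ is not constant on a component, because the coefficient of $W$ in $Q$ is $t\ne0$. As a quadratic in $W$, the polynomial $Q$ is irreducible over $\overline\F_p(t)$, by Eisenstein's criterion for $1/W$ at $t=0$. The sum of its roots is $-1/(1+t)$. So the function field of each component has a place above $t=-1$ at which $W$ has a pole. At that place $X$ has a zero or a pole, while $t$ is a unit. If $X^\mu t^\nu$ is constant, this forces $\mu=0$ and then $\nu=0$.

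Now suppose that $(\zeta^k,\zeta)$ reduces to a point of $C$. By the pigeonhole principle there are integers $\mu,\nu\in[-\sqrt j,\sqrt j]$, not both zero, with $\mu k+\nu\equiv0\pmod j$. The point and all its conjugates over $\F_p$ lie on $C$ and on the curve $X^\mu t^\nu=1$. By B\'ezout's theorem there are $O(\sqrt j)$ of them. But their number is the order of $p$ modulo $\ell^r$, which is at least a fixed positive multiple of $j$. This is impossible for large~$r$.
\end{proof}

\section{}\label{criterion}
It remains to turn these poles into a statement about a function of one variable. We work with Krasner's analytic elements (see~\cite{DGS}), and recall what we need.

Let $\mathcal A$ be the ring of rational functions over $\C_p$ with no pole in $|t|<1$. The Gauss norm of $f=c\prod(t-\alpha)^{n_\alpha}\in\mathcal A$ is
$$
\|f\|=|c|\prod\max(1,|\alpha|)^{n_\alpha}.
$$
It is also the largest absolute value of a Taylor coefficient of $f$ at $0$. So the completion $\widehat{\mathcal A}$ is a subring of $\C_p[[t]]$. It is stable under $d/dt$, and $\|f'\|\le\|f\|$.

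For $|\zeta|=1$ and $f\in\mathcal A$, let $\Res_\zeta f$ be the sum of the residues of $f$ in $D_\zeta$. Expand each factor $(t-\alpha)^{\pm1}$, divided by its norm, in powers of $t-\zeta$ on an annulus $r<|t-\zeta|<1$ containing no $\alpha$. All the coefficients have absolute value at most $1$, and hence
$$
|\Res_\zeta f|\le\|f\|.
$$
Thus $\Res_\zeta$ extends to $\widehat{\mathcal A}$ with the same bound, and it vanishes on derivatives. Note also that $|f(\zeta)|=\|f\|$ if $f\in\mathcal A$ has no zero or pole in $D_\zeta$.

\begin{proposition}\label{crit}
Let $0<|\lambda|<1$, and let $f_k\in\mathcal A$ satisfy $\|f_k\|\le1$. Suppose that there is a sequence of distinct residue discs $D_\zeta$, with integers $m=m(\zeta)$ tending to infinity, such that
\begin{enumerate}
\item[(i)] $f_k$ has no pole in $D_\zeta$ for $k<m$;
\item[(ii)] the only pole of $f_m$ in $D_\zeta$ is a simple pole at $\zeta$, with residue of absolute value~$1$.
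\end{enumerate}
Then $f:=\sum_k\lambda^kf_k$ satisfies no algebraic differential equation over $\C_p(t)$.
\end{proposition}

\begin{proof}
Suppose that $\Phi(t,f,\ldots,f^{(n)})=0$ with $0\ne\Phi\in\C_p[t,Y_0,\ldots,Y_n]$. Choose $\Phi$ of least total degree in the $Y_i$, and scale it so that its coefficients have absolute value at most $1$. By minimality the linearization
$$
L:=\sum_ia_i\frac{d^i}{dt^i},\qquad
a_i:=\frac{\partial\Phi}{\partial Y_i}(t,f,\ldots,f^{(n)})\in\widehat{\mathcal A},
$$
is nonzero. So is its adjoint $L^*\psi:=\sum_i(-1)^i(a_i\psi)^{(i)}$, which therefore does not kill all of $1,t,\ldots,t^n$. Fix a power $\psi$ of $t$ with $\varphi:=L^*\psi\neq0$, and fix $\varphi_0\in\mathcal A$ with $\|\varphi-\varphi_0\|<\|\varphi\|$.

Take one of our discs that contains no zero or pole of $\varphi_0$; this excludes finitely many. Write $f=F+E$ with $F:=\sum_{k<m}\lambda^kf_k$, so that $\|E\|\le|\lambda|^m$. Taylor's formula at $f$ gives
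$$
\bigl\|\Phi(t,F,\ldots,F^{(n)})+LE\bigr\|\le|\lambda|^{2m}.
$$
Multiply by $\psi$ and apply $\Res_\zeta$. By (i) the first term is a rational function with no pole in $D_\zeta$, so it contributes nothing. Integrating by parts we obtain
\begin{equation}\label{upper}
|\Res_\zeta(\varphi E)|=|\Res_\zeta(\psi\,LE)|\le|\lambda|^{2m}.
\end{equation}

On the other hand $\|\varphi E-\lambda^m\varphi_0f_m\|<|\lambda|^m\|\varphi\|$, while by (ii)
$$
|\Res_\zeta(\lambda^m\varphi_0f_m)|=|\lambda|^m|\varphi_0(\zeta)|=|\lambda|^m\|\varphi\|.
$$
By the ultrametric inequality, $|\Res_\zeta(\varphi E)|=|\lambda|^m\|\varphi\|$. Comparing with~\eqref{upper} gives $\|\varphi\|\le|\lambda|^m$. Since $\varphi$ is fixed and $m\to\infty$, we get $\varphi=0$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $P(x,\lambda x)$ is differentially algebraic. The coefficients of an equation of given order and degree solve a linear system over the field generated by the Taylor coefficients of the series. So any series that satisfies an equation satisfies one defined over that field.

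Assume first that $\lambda$ is algebraic. As it is not a unit, $|\lambda|\ne1$ for some $p$ and some embedding of $\overline\Q$ in $\C_p$. By the symmetry of $P$ we may replace $\lambda$ by $1/\lambda$, so we may assume $|\lambda|<1$. Put $f_k:=x(t)^kK_k(t)$. By Corollary~\ref{K} we have $f_k\in\mathcal A$ and $\|f_k\|\le1$, and
$$
f:=(1+t)\,e^{2P(x,\lambda x)}=\sum_{k\ge0}\lambda^kf_k .
$$
Since $f_k=O(t^k)$, this sum has the same value as a formal series and in $\widehat{\mathcal A}$. The change of variable from $x$ to $t$ is algebraic, so $f$ satisfies an algebraic differential equation over $\overline\Q(t)$.

Now take the discs of Proposition~\ref{unit}, one for each large $r$, with $m=2\ell^r-2$. They are distinct because $\ell\ne p$. In each of them $x(t)$ has no pole and $|x(\zeta)|=1$. So Proposition~\ref{crit} applies, and we have a contradiction.

If $\lambda$ is transcendental, we may take the equation for $P(x,\lambda x)$ to have coefficients in $\Q[\lambda]$ with no common factor. It is then an identity in $\Q[\lambda][[x]]$. Setting $\lambda=2$ gives a nonzero equation for $P(x,2x)$, which we have just excluded.
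\end{proof}

\section{}\label{misc}
We end with a few consequences of the theorem and of its proof.

\medskip
1) For a positive integer $\lambda$ the two weights can be replaced by one. Replace each vertex of an odd row by a clique of $\lambda$ vertices, each having all the neighbors of the original vertex. An independent set meets such a clique at most once. So the ordinary one-variable independence polynomial of the new graph is $I_\Gamma(x,\lambda x)$. For each $\lambda\ge2$ we obtain three explicit doubly periodic graphs on which the hard-core gas with {\it uniform} activity has a pressure that is not differentially algebraic.

By the theory of Cartier and Foata~\cite{CF}, in the form given by Viennot~\cite{Vie}, the series $-2\rho_\lambda(-x)$ counts the heaps on such a graph that have a single minimal piece, lying in a fixed fundamental domain. This series of positive integers is therefore not differentially algebraic either.

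\bigskip
2) Propositions~\ref{pole} and~\ref{product} carry out the test of Guttmann and Enting exactly. For hard squares, every root of unity of order $j\ge3$ first occurs as a pole in $K_{2j-2}$, and that pole is simple. For hard hexagons the same holds for odd $j$. For even $j$ the factor $1+X$ in~\eqref{h} makes that residue vanish. In the original variable these poles are the points
$$
x=-\frac1{4\cos^2(\pi k/j)},\qquad\gcd(k,j)=1,
$$
which are dense in $(-\infty,-1/4]$. For all three lattices $P(x,y)$ is not D-finite as a series in two variables, since otherwise $P(x,2x)$ would be D-finite.

\bigskip
3) The line $y=\lambda x$ can be replaced by other curves. Let $\lambda\ne0$ be algebraic with $|\lambda|<1$ at a place above $p$, and let $q\in x\Z[x]$ be nonzero modulo $p$. Then $P(x,\lambda q(x))$ is not differentially algebraic. The proof is the same with $f_k=q(x(t))^kK_k(t)$, because $|q(x(\zeta))|=1$ outside finitely many residue discs.

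\begin{thebibliography}{99}

\bibitem{AJJMM} M.~Assis, J.~L.~Jacobsen, I.~Jensen, J.-M.~Maillard and B.~M.~McCoy, {\it Integrability vs non-integrability: hard hexagons and hard squares compared}, J. Phys. A {\bf 47} (2014), 445001.

\bibitem{Bax} R.~J.~Baxter, {\it Hard hexagons: exact solution}, J. Phys. A {\bf 13} (1980), L61--L70.

\bibitem{BR} M.~Bousquet-M\'elou and A.~Rechnitzer, {\it Lattice animals and heaps of dimers}, Discrete Math. {\bf 258} (2002), 235--274.

\bibitem{CF} P.~Cartier and D.~Foata, {\it Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{DGS} B.~Dwork, G.~Gerotto and F.~J.~Sullivan, {\it An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton University Press, 1994.

\bibitem{GE} A.~J.~Guttmann and I.~G.~Enting, {\it Solvability of some statistical mechanical systems}, Phys. Rev. Lett. {\bf 76} (1996), 344--347.

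\bibitem{Joy} G.~S.~Joyce, {\it On the hard-hexagon model and the theory of modular functions}, Philos. Trans. Roy. Soc. London A {\bf 325} (1988), 643--702.

\bibitem{LLQS} J.~Li, Y.~Li, Y.~Qi and H.-Y.~Sun, {\it Differential transcendence and non-holonomicity of the three-dimensional Ising model}, arXiv:2612.02396.

\bibitem{LT} R.~Luo and J.~Tian, {\it Galois conjugation, droplet growth, and the differential transcendence of the Ising model in nonzero field}, arXiv:2611.08033.

\bibitem{RV} D.~Radchenko and F.~Rodriguez Villegas, {\it Independence polynomials and hypergeometric series}, arXiv:1908.11231.

\bibitem{Rec} A.~Rechnitzer, {\it Haruspicy 2: the anisotropic generating function of self-avoiding polygons is not D-finite}, J. Combin. Theory Ser. A {\bf 113} (2006), 520--546.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, {\it The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. {\bf 118} (2005), 1151--1261.

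\bibitem{Tu} Z.~C.~Tu, {\it Cyclotomic resonances and generic non-D-finiteness of the three-dimensional Ising model}, arXiv:2611.37518.

\bibitem{Vie} G.~X.~Viennot, {\it Heaps of pieces, I: basic definitions and combinatorial lemmas}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
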